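\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathbb Y}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Viscous interfacial waves]{Failure of uniform regularity in the vanishing viscosity limit of two incompressible fluids with surface tension}
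\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two immiscible viscous incompressible fluids separated by a free interface with surface tension. It is proved that, in contrast with the case of one fluid, the interface does not obey Sobolev estimates independent of the viscosity on any time interval. For every flat vortex sheet, forces smaller than all powers of the viscosity make the interface unbounded in $H^s$ for every $s>2$. For fluids of different densities which start from rest, one fixed smooth force makes it unbounded in $H^4$. The growth is due to Tollmien--Schlichting waves in the viscous layers created by the flow itself. The main difficulty is to follow these waves for the nonlinear free boundary problem, whose capillary oscillations are much faster than the instability. This is done by resolvent estimates which are uniform with respect to a large surface tension coefficient.
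\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation}

We study two fluids which occupy the domains
\[
\Omega_\pm(t)=\{(x,y)\in\T\times\R \mid \pm(y-h(t,x))>0\},\qquad \T=\R/2\pi\mathbb Z .
\]
They have constant densities $\rho_\pm>0$ and viscosities $\eps\mu_\pm>0$, where $\eps$ is a small parameter. We write $\rho,\mu$ for the corresponding piecewise constant functions, $\beta=\mu/\rho$, and $[\,\cdot\,]$ for the upper trace minus the lower trace on the interface. The velocity $u$, the pressure $p$ and the height $h$ solve
\begin{equation}\label{NS}
\begin{cases}
\rho(\pa_tu+u\cdot\nabla u)+\nabla p-\eps\mu\Delta u=f,\quad \nabla\cdot u=0&\text{in }\Omega_\pm(t)\\
[u]=0,\quad [pI-2\eps\mu Su]\mathbf N=(\sigma H+g[\rho]h)\mathbf N&\text{on }\{y=h\}\\
\pa_th=u\cdot\mathbf N&\text{on }\{y=h\}.
\end{cases}
\end{equation}
Here $Su=\frac12(\nabla u+\nabla u^t)$, $\mathbf N=(-h_x,1)$ and $H=\pa_x\big(h_x(1+h_x^2)^{-1/2}\big)$. The surface tension $\sigma>0$ and the gravity $g\in\R$ are fixed, the hydrostatic pressure has been subtracted, and $f$ is an external force. The initial data are denoted by $(u_0,h_0)$.

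For $\eps=0$ only the normal velocity is continuous, and \eqref{NS} becomes the vortex sheet problem with surface tension. The question addressed here is whether smooth data and forces give solutions of \eqref{NS} whose interfaces stay smooth, uniformly in $\eps$, on a time interval independent of $\eps$.

\subsection{Previous works}

For fixed $\eps>0$, the local well-posedness of the two-fluid problem is due to Denisova \cite{De}; see also Pr\"uss and Simonett \cite{PS}. For $\eps=0$, surface tension removes the Kelvin--Helmholtz instability at high frequencies, and the problem is well-posed in Sobolev spaces. We refer to Ambrose \cite{Am}, Ambrose and Masmoudi \cite{AM}, Cheng, Coutand and Shkoller \cite{CCS}, Shatah and Zeng \cite{SZ} and Lannes \cite{La}.

When the upper fluid is absent, the viscous and inviscid theories are connected by uniform estimates. Masmoudi and Rousset \cite{MR} bounded the free surface in Sobolev spaces of high order, and the velocity in conormal spaces, independently of the viscosity. Surface tension was included by Wang and Xin \cite{WX} and by Elgindi and Lee \cite{EL}, and compressibility by Mei, Wang and Xin \cite{MWX}. These works use the fact that the boundary layer at a stress-free surface is weak. Between two fluids the layer carries the whole jump of the tangential velocity, so the velocity cannot be uniformly Lipschitz. This alone says nothing about the interface or about tangential derivatives, and to our knowledge the question has remained open for both. Unstable viscous modes of two-fluid layers have been found numerically and by formal asymptotics; see Timoshin \cite{Ti}, \"Ozgen, Degrez and Sarma \cite{ODS} and Yecko, Zaleski and Fullana \cite{YZF}.

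The closest rigorous results concern one fluid over a rigid wall. Grenier \cite{Gr} and Grenier and Nguyen \cite{GN1} proved the nonlinear instability of layers which are already unstable for the Euler equations. For profiles without such an instability, Tollmien--Schlichting waves were constructed by Grenier, Guo and Nguyen \cite{GGN}. Grenier and Nguyen \cite{GN2} deduced a nonlinear instability, with small forces depending on the viscosity when the layer depends on time, under the assumption that these waves have the maximal order of growth; see also Bian and Grenier \cite{BG}. In the opposite direction, G\'erard-Varet, Maekawa and Masmoudi \cite{GMM1,GMM2} proved that concave layers are stable in Gevrey classes.

The purpose of this paper is to answer the question above in the negative. No spectral assumption is made, and the initial data do not depend on the viscosity.

\section{Main results}

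\subsection{Statement of the results}

We denote by $|\cdot|_s$ the norm of $H^s(\T)$. Norms of forces are taken over $(t,x,y)\in\R\times\T\times\R$. The first result concerns the flat vortex sheet, which is a steady solution when $\eps=0$ and $f=0$.

\begin{thm}\label{main1}
Let $\rho_\pm,\mu_\pm,\sigma>0$ and $g\in\R$. Let $h_0=0$ and $u_0=(\bar u_\pm,0)$ for $\pm y>0$, with constants $\bar u_+\ne\bar u_-$. There is $C>0$ such that for every small $\eps>0$ one can find a time $T^\eps\le2\eps|\log\eps|^{40}$, a smooth force $f^\eps$ and a solution $(u^\eps,h^\eps)$ of \eqref{NS} on $[0,T^\eps]$ with these data, with the following properties. The solution is smooth up to the interface for $t>0$, the force vanishes near the interface,
\begin{equation}\label{small}
\norm{f^\eps}_{H^N}\le C_N\eps^N\quad\text{for every }N,
\end{equation}
and for every $s\ge2$,
\[
\sup_{t\le T^\eps}|h^\eps(t)|_s\ge\frac{\eps^{2-s}}{|\log\eps|^{Cs}},\qquad
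\sup_{t\le T^\eps}\norm{\pa_xu^\eps(t)}_{L^2}\ge\frac{\eps^{-1/2}}{|\log\eps|^{C}} .
\]
\end{thm}

The second result shows that neither the discontinuity of $u_0$ nor the dependence of the force on $\eps$ is essential. A solution on $[0,T]$ is called strong if $h\in C([0,T];C^3)\cap C^1([0,T];C^2)$, $u$ is bounded and continuous, $\nabla u,\nabla^2u\in L^\infty(0,T;L^2(\Omega_\pm))$ and $\pa_tu\in L^\infty(0,T;L^2_{loc})$.

\begin{thm}\label{main2}
Assume in addition that $\rho_+\neq\rho_-$, and let $f_0\ne0$ be a real number. There exist $\tilde f\in\bigcap_NH^N$, supported in $\{0\le t\le1\}$, and sequences $\eps_j\to0$, $T_j\to0$ such that \eqref{NS} with
\[
u_0=0,\qquad h_0=0,\qquad f=f_0t^4e_1+\tilde f
\]
has for $\eps=\eps_j$ a strong solution on $[0,T_j]$ satisfying
\[
\sup_{t\le T_j}|h^{\eps_j}(t)|_s\to\infty\ \text{ for every }s>\tfrac{11}3,\qquad
\sup_{t\le T_j}\norm{\pa_x^2u^{\eps_j}(t)}_{L^2(\Omega_+\cup\Omega_-)}\to\infty .
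\]
The function $\tilde f$ can be taken arbitrarily small in any given $H^N$.
\end{thm}

\begin{rem}
Theorem \ref{main1} applies in particular to the sheets which are linearly stable for the Euler equations, that is, when
\[
\sigma k^2-g[\rho]>\frac{\rho_+\rho_-}{\rho_++\rho_-}(\bar u_+-\bar u_-)^2|k|\quad\text{for all }k\in\mathbb Z\setminus\{0\}.
\]
Both theorems hold in three dimensions as well, by adding a passive periodic variable.
\end{rem}

\begin{rem}
The theorems exclude a priori estimates of the type of \cite{MR,WX,EL} in terms of Sobolev norms of the data and of the force, even if only the interface or tangential derivatives are to be estimated. They do not decide whether $u^\eps$ converges in $L^2$. We also do not treat $f\equiv0$: a force is used to start the unstable wave, although it is switched off while the wave grows.
\end{rem}

\subsection{Strategy of the proof}

In both settings there is an explicit shear flow with a viscous layer on each side of $\{y=0\}$. We perturb it at the early time when the Reynolds number $1/\nu$ of the layer equals $|\log\eps|^{20}$. The layer can then amplify a wave by more than any power of $1/\eps$, while a loss of powers of $1/\nu$ in the estimates costs only powers of $|\log\eps|$.

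In the units of the layer, the surface tension $\Sigma$ exceeds every power of $1/\nu$. We therefore first study the linearized problem with a flat impermeable interface. For each fluid we split the vorticity into a sublayer part and a part vanishing on the boundary, and estimate the latter with the weight given by the concavity of the profile. This splitting and this weight are taken from \cite{GMM2}. The transmission conditions then reduce to a scalar equation. Its limit as $\nu\to0$ is a two-fluid version of the triple-deck dispersion relation \cite{Sm}, and we determine all of its unstable roots at large wave number. This gives the growing wave together with resolvent bounds for all its harmonics.

The free interface is not a regular perturbation of the flat one, because of capillary waves of frequency about $\Sigma^{1/2}$. For moderate time frequencies we control the pressure by the velocity and its time derivative, and then recover $h$ from the dynamic boundary condition, as is done for one fluid in \cite{WX}. For high time frequencies we show that the response of the velocity is small in both problems. The nonlinear solution is then constructed as a convergent series in the amplitude of the wave, a device used at a wall in \cite{GN1}. Finally, the wave carries a nonzero pressure jump, which bends the interface.

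We write $a\ls b$ if $a\le Cb$ with $C$ independent of $\eps$, and $a\approx b$ if $a\ls b\ls a$. The letter $P$ denotes a quantity $C\nu^{-C}$, with $C$ independent of $\eps$ and of the parameters $r,\kappa$ introduced below. We assume throughout that $\eps$ is small. We set $\jb\xi=(1+|\xi|^2)^{1/2}$. The norm of $L^2$ in the vertical variable is $\norm\cdot$, and a prime on a function of this variable is its derivative. An even function $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$ is fixed.

Section \ref{s3} contains the changes of variables. Sections \ref{s4} and \ref{s5} treat the flat interface, and Section \ref{s6} the free one. The time-dependent and nonlinear estimates are in Section \ref{s7}. The theorems are proved in Sections \ref{s8} and \ref{s9}, and the facts needed on Airy functions are in Appendix \ref{app}.

\section{Equations satisfied by the perturbation}\label{s3}

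\subsection{The shear flows}

Let $\ell=0$ for Theorem \ref{main1} and $\ell=5$ for Theorem \ref{main2}. Let $I_\ell(z)$ be the multiple of $\int_z^\infty(s-z)^{2\ell}e^{-s^2/4}ds$ with $I_\ell(0)=1$, so that $t^\ell I_\ell(y/\sqrt t)$ solves the heat equation. For $a_\pm>0$ with $a_+\sqrt{\rho_+\mu_+}=a_-\sqrt{\rho_-\mu_-}$, set
\[
U(t,y)=\pm a_\pm t^\ell\Big(1-I_\ell\big(|y|/\sqrt{\eps\beta_\pm t}\big)\Big),\qquad\pm y>0 .
\]
Then $U(t,0)=0$ and $[\mu\pa_yU]=0$. For a constant $u_*$, the pair $u=(U+u_*t^\ell)e_1$, $h=0$ solves \eqref{NS} with the force $\ell t^{\ell-1}\rho_\pm(u_*\pm a_\pm)e_1$.

If $\ell=0$, this force vanishes and $u_0=(u_*\pm a_\pm)e_1$. If $\ell=5$, we take $u_*=(\rho_+a_++\rho_-a_-)/(\rho_--\rho_+)$. Then $u_0=0$, and the force is $f_0t^4e_1$ in both fluids, with $f_0=5\rho_+\rho_-(a_++a_-)/(\rho_--\rho_+)$. Up to the reflection $x\mapsto-x$, all the data of the two theorems are obtained in this way. We pass to the frame moving with velocity $u_*t^\ell e_1$, in which the shear flow is $Ue_1$.

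\subsection{Scaling}

Set
\begin{equation}\label{par}
\delta=|\log\eps|^{-5},\quad\nu=\delta^4,\quad L=|\log\eps|^2,\quad\tau_*=L\delta^{-2},\quad
t_0=(\eps\nu^{-2})^{\frac1{2\ell+1}},\quad d=\sqrt{\eps t_0}.
\end{equation}
We measure lengths in units of $d$ and velocities in units of $t_0^\ell$, and put $t=t_0(1+\nu\tau)$. Keeping the names of the other variables, we get \eqref{NS} with $(\eps,\sigma,g)$ replaced by
\[
(\nu,\Sigma,G)=\big(\nu,\ \sigma d^{-1}t_0^{-2\ell},\ gdt_0^{-2\ell}\big).
\]
Note that $\Sigma\ge\eps^{-1/2}$, so $P\Sigma^{-c}\to0$ for every $c>0$. With a constant $K_0$ to be fixed in Section \ref{s5}, let $k$ be the integer part of $K_0\delta/d$ and let $\alpha=kd$. Thus $\alpha/\delta\to K_0$. All functions will have period $2\pi/\alpha$ in $x$, that is, $2\pi/k$ in the original variables. Since $k\to\infty$,
\[
\Sigma_\xi:=\Sigma\xi^2-G[\rho]\approx\Sigma\xi^2\quad\text{for }|\xi|\ge\alpha .
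\]

The profile becomes $U(\tau,z)=\pm a_\pm(1+\nu\tau)^\ell\big(1-I_\ell(|z|/\sqrt{\beta_\pm(1+\nu\tau)})\big)$. We write
\[
U_0(z)=U(0,z)=\pm W_\pm(|z|),\qquad m_\pm=-W_\pm'',\qquad w_\pm=W_\pm'(0)>0,\qquad b_\pm=a_\pm^2/w_\pm .
\]
Up to dilations and constant factors, $m_\pm$ is $ze^{-z^2/4}$ if $\ell=0$, and is $I_4\approx\jb z^{-9}e^{-z^2/4}$ if $\ell=5$. In both cases, for $z>0$,
\begin{equation}\label{prof}
m>0,\qquad|m''|\ls\jb z^2m,\qquad\int_0^\infty m=w,\qquad\int_0^\infty zm=a .
\end{equation}

\subsection{Flattening of the interface}

Let $r$ be a fixed positive power of $\nu$. We extend $h$ by its Fourier coefficients in $x$,
\[
\hat\eta(\xi,z)=\chi(2\jb\xi z/r)\hat h(\xi),\qquad\xi\in\alpha\mathbb Z,
\]
and set $\Phi(x,z)=(x,z+\eta)$, $J=1+\eta_z$ and $A=J^{-1}\nabla\Phi$. Thus $\Phi$ is the identity for $|z|\ge r$. As in Beale \cite{Be}, we write
\[
u\circ\Phi=AV,\qquad V=Ue_1+v .
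\]
Then incompressibility, continuity of $u$ and the kinematic condition read
\begin{equation}\label{kin}
\nabla\cdot v=0,\qquad[v]=0,\qquad\pa_\tau h=v_2|_{z=0}.
\end{equation}
Let $S^\eta$ be the symmetric gradient in the new coordinates. From now on $f$ denotes the force added to that of the shear flow. The latter is horizontal and constant in each fluid, and $J(A\varphi)_1=\varphi_1$, so its work on a test field $A\varphi$ does not depend on $\eta$. The remaining equations therefore state that, for divergence free $\varphi\in H^1$, the quantity
\begin{align*}
&\int\rho\big(J\pa_\tau+(V-\eta_\tau e_2)\cdot\nabla\big)(AV)\cdot A\varphi+2\nu\int\mu JS^\eta(AV):S^\eta(A\varphi)\\
&\qquad+\int_{z=0}\Big(\frac{\Sigma h_x}{\sqrt{1+h_x^2}}\pa_x\varphi_2-G[\rho]h\varphi_2\Big)
\end{align*}
differs from its value at $(v,h)=0$ by $\int(f\circ\Phi)\cdot\nabla\Phi\,\varphi$. We write this as
\begin{equation}\label{eq}
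\mathcal L(v,h)=\mathcal N(v,h)+(\nabla\Phi)^tf\circ\Phi,
\end{equation}
where
\begin{align*}
\mathcal L(v,h)(\varphi)&=\int\rho(\pa_\tau v+U\pa_xv+v_2U'e_1)\cdot\varphi+2\nu\int\mu Sv:S\varphi+\int_{z=0}(\Sigma h_x\pa_x\varphi_2-G[\rho]h\varphi_2),\\
-\mathcal N(v,h)(\varphi)&=\int(\pa_\tau\mathcal F_0+\mathcal F_2)\cdot\varphi+\int\mathcal F_1:\nabla\varphi+\Sigma\int_{z=0}\mathcal F_3\pa_x\varphi_2 .
\end{align*}
Here $\mathcal F_3=h_x((1+h_x^2)^{-1/2}-1)$ and, schematically,
\begin{equation}\label{terms}
\begin{split}
\mathcal F_0&=Bv,\qquad\mathcal F_1=B\nabla V+E\nabla^2\eta\,V,\\
\mathcal F_2&=\rho v\cdot\nabla v+E\nabla\eta_\tau V+E\eta_\tau\nabla V+B\pa_\tau U+BV\nabla V\\
&\quad+E\nabla^2\eta\,(VV+\eta_\tau V+\nabla V+\nabla^2\eta\,V).
\end{split}
\end{equation}
The letters $B,E$ stand for analytic functions of $\nabla\eta$ near $0$, multiplied by $\rho$ or $\nu\mu$, with $B(0)=0$. We have used $B\pa_\tau v=\pa_\tau(Bv)-(\pa_\tau B)v$.

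\section{Vorticity estimates}\label{s4}

In this section we work on $z>0$ and drop the index $\pm$. We assume that
\begin{equation}\label{range}
\alpha\approx\delta,\qquad|\xi|\ge\alpha,\qquad\re\lambda\ge c_0\delta|\xi|
\end{equation}
for a fixed $c_0>0$. In particular $\re\lambda\gtrsim\delta^2$. Let $\Delta_\xi=\pa_z^2-\xi^2$. The stream function of $\omega\in L^2$ is the solution of $\Delta_\xi\psi=\omega$, $\psi(0)=0$:
\[
\psi(z)=-\int_0^\infty\mathcal G(z,s)\omega(s)\,ds,\quad0\le\mathcal G\le\min(z,s)e^{-|\xi||z-s|},\quad\psi'(0)=-\int_0^\infty e^{-|\xi|z}\omega .
\]
The Orr--Sommerfeld equation is
\begin{equation}\label{OS}
\mathcal A\omega+i\xi m\psi=f,\qquad\mathcal A=\lambda+i\xi W-\nu\beta\Delta_\xi .
\end{equation}
Set $m_\nu=m+\nu e^{-z}$, $\varpi=(1+z/\delta)e^{-\alpha z}$, and for $f\in L^2$,
\[
\norm f_\HH^2=\int\frac{|f|^2}{m_\nu},\qquad\norm f_\Y=\inf_{f=f_1+f_2}\Big(\norm{f_1}_\HH+\int\varpi|f_2|\Big).
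\]
Since $m_\nu\ls e^{-z}$, we have $\int\jb z^2|\omega|\ls\norm\omega_\HH$. The bound on $\mathcal G$ gives
\begin{equation}\label{BS}
|\psi(z)|\ls\norm\omega_\HH,\qquad|\psi(z)|\le\delta e^{\alpha z}\int\varpi|\omega|,\qquad
e^{-\alpha z}|\psi(z)|+\int e^{-\alpha s}|\omega|\,ds\ls\norm\omega_\Y .
\end{equation}

Let $\mathcal A^{-1}$ be the inverse of $\mathcal A$ with the Dirichlet condition. If $\omega=\mathcal A^{-1}f$, Kato's inequality gives $(\re\lambda-\nu\beta\Delta_\xi)|\omega|\le|f|$. The Dirichlet Green function of $\re\lambda-\nu\beta\Delta_\xi$ is positive and symmetric. Hence, by the maximum principle,
\begin{equation}\label{Kato}
\re\lambda\int\pi|\mathcal A^{-1}f|\le\int\pi|f|\quad\text{for the weights }\pi=1,\ z,\ \varpi,
\end{equation}
as each of them satisfies $\pi\ge0$ and $\Delta_\xi\pi\le0$.

\subsection{Zero boundary vorticity}

\begin{lem}\label{slip}
For $f\in\HH$, equation \eqref{OS} has a unique solution with $\omega,\omega'\in\HH$ and $\omega(0)=0$, and $\re\lambda\norm\omega_\HH\le2\norm f_\HH$. For $f\in L^2$ it has a solution $\omega\in H^2\cap H_0^1$ with $\re\lambda\norm\omega_\Y\ls\norm f_\Y$.
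\end{lem}

\begin{proof}
We pair \eqref{OS} with $\bar\omega/m_\nu$ and take real parts. With $\theta=\omega/m_\nu$, which vanishes at $0$,
\[
\re\int\omega'\bar\theta'=\int m_\nu|\theta'|^2-\frac12\int m_\nu''|\theta|^2 .
\]
By \eqref{prof}, $|m_\nu''|\ls|\log\nu|^2m_\nu$; for $z\ge|\log\nu|$ one uses $\jb z^2m\ls e^{-2z}\le\nu e^{-z}$. Next, $\int\psi\bar\omega$ is real, so
\[
\Big|\re\, i\xi\int\frac m{m_\nu}\psi\bar\omega\Big|\le|\xi|\int\frac{\nu e^{-z}}{m_\nu}|\psi||\omega|\ls|\xi|\nu^{1/2}\norm\omega_\HH^2 .
\]
Both $\nu|\log\nu|^2$ and $|\xi|\nu^{1/2}$ are $o(\re\lambda)$. The first assertion follows from the Lax--Milgram lemma.

For the second, write $f=f_1+f_2$, and let $\omega_2=\mathcal A^{-1}f_2$ have stream function $\psi_2$. By \eqref{BS}, \eqref{Kato} and \eqref{range},
\[
\norm{\xi m\psi_2}_\HH\ls|\xi|\delta\int\varpi|\omega_2|\ls\int\varpi|f_2| .
\]
It remains to add to $\omega_2$ the solution with right-hand side $f_1-i\xi m\psi_2$.
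\end{proof}

\subsection{Unit boundary vorticity}

Let $q=(\xi^2+\lambda/(\nu\beta))^{1/2}$. Then $|\arg q|\le\pi/4$, $|q|\ge|\xi|$ and $\delta|q|\gtrsim1$. Set
\[
\omega^a=e^{-qz}-\mathcal A^{-1}(i\xi We^{-qz}),
\]
so that $\mathcal A\omega^a=0$ and $\omega^a(0)=1$, and let $\psi^a$ be its stream function. Let $\omega^c\in\HH$ be the solution in Lemma \ref{slip} for $f=-i\xi m\psi^a$. Then $\omega^b=\omega^a+\omega^c$ solves \eqref{OS} with $f=0$ and $\omega^b(0)=1$. We denote its stream function by $\psi^b$ and set
\[
D(\xi,\lambda)=-(\psi^b)'(0).
\]
This function is holomorphic in $\lambda$. By \eqref{Kato} and $W\ls z$,
\[
\int z^n|\omega^a-e^{-qz}|\ls\delta^{-1}|q|^{-2-n},\qquad n=0,1 .
\]
Hence $|\psi^a|\le\int z|\omega^a|\ls|q|^{-2}$ and $\norm{\omega^c}_\HH\ls\delta^{-1}|q|^{-2}$. Therefore
\begin{equation}\label{Dbig}
\norm{\omega^b}_\Y\ls\frac1{|q|},\qquad\Big|D-\frac1{q+|\xi|}\Big|\ls\frac1{\delta|q|^2}.
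\end{equation}

This determines $D$ when $\delta|q|$ is large. For the remaining range, let $\Upsilon$ be the decaying solution of
\begin{equation}\label{airy}
\beta\Upsilon''=(\Lambda+iKwZ)\Upsilon\quad\text{in }Z>0,\qquad\Upsilon(0)=1,
\end{equation}
and define
\[
M_n(K,\Lambda)=\int_0^\infty Z^n\Upsilon\,dZ,\qquad c(K,\Lambda)=\frac{-iKM_1}{\Lambda+iK|K|b}.
\]

\begin{lem}\label{limit}
Let $\delta\to0$, $\xi/\delta\to K\ne0$ and $\lambda/\delta^2\to\Lambda$ with $\re\Lambda>0$. Then for $z,Z>0$,
\[
D/\delta\to M_0-wc,\qquad\psi^b(z)/\delta\to cW(z),\qquad\psi^b(Z/|\xi|)/\delta\to cae^{-Z}.
\]
\end{lem}

\begin{proof}
By Kato's inequality, $|\omega^a(\delta Z)|\le e^{-Z/C}$. Passing to the limit in $\mathcal A\omega^a=0$ gives $\omega^a(\delta Z)\to\Upsilon(Z)$. Thus $\delta^{-1}\int e^{-|\xi|z}\omega^a\to M_0$, and $\delta^{-2}\psi^a(z)\to-M_1$ boundedly for $z>0$.

The function $\theta=\omega^c/\delta$ is bounded in $\HH$, hence in $L^2(e^zdz)$. With $\phi$ its stream function,
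\begin{equation}\label{theta}
\frac{\lambda+\nu\beta\xi^2}{\delta^2}\theta-\beta\delta^2\theta''+\frac{i\xi}{\delta^2}(W\theta+m\phi)=-\frac{i\xi}{\delta^3}m\psi^a .
\end{equation}
Let $\theta_0$ be a weak limit point of $\theta$, and $\phi_0=-\int\min(z,s)\theta_0(s)ds$. Multiplying \eqref{theta} by $\delta$, we find $W\phi_0''-W''\phi_0=0$. Since $W(0)=\phi_0(0)=0$, the Wronskian of $W$ and $\phi_0$ vanishes. So $\phi_0=\tilde cW$ and $\theta_0=-\tilde cm$ for a constant $\tilde c$.

To find $\tilde c$, we integrate \eqref{theta} against $1-\chi(z/\delta)$. The term with $\theta''$ is $O(\int_0^{2\delta}|\theta|)=O(\delta^{1/2})$. Since $W+|\phi|\ls z$, removing the cut-off from the other terms costs $O(\delta^{1/2})$. Moreover,
\[
\int(W\theta+m\phi)=-\xi^2\int W\phi=a\int(1-e^{-|\xi|z})\theta+O(\xi^2)=a|\xi|\int z\theta+O(\xi^2),
\]
where we used $\xi^2\int\phi=-\phi'(0)-\int\theta$ and $W-a\in L^1$. By \eqref{prof}, the limit is
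\[
-\tilde c\Lambda w-i\tilde cK|K|a^2=iKM_1w .
\]
Hence $\tilde c=c$, and $\theta\rightharpoonup-cm$. The three limits follow; for the last one note that $\mathcal G(Z/|\xi|,s)\to se^{-Z}$ and $\mathcal G\le s$.
\end{proof}

\section{Resolvent estimates for the flat interface}\label{s5}

For $\xi\ne0$, let $\V_\xi$ be the space of fields $v=\nabla^\perp\psi:=(\psi',-i\xi\psi)$ with $\psi\in H^2(\R)$. Let $\V_0=H^1(\R)e_1$. We set $\norm v_1^2=\norm{v'}^2+\jb\xi^2\norm v^2$ and
\[
\mathcal B(v,\varphi)=\int\rho(\lambda v+i\xi U_0v+v_2U_0'e_1)\cdot\bar\varphi+2\nu\int\mu Sv:\overline{S\varphi},
\]
with $\pa_x$ replaced by $i\xi$ in $S$. Antilinear functionals on $\V_\xi$ are denoted by $F$. A field $\rho f$ is identified with $\varphi\mapsto\int\rho f\cdot\bar\varphi$. The flat problem is
\begin{equation}\label{flat}
v\in\V_\xi^0:=\{v\in\V_\xi\mid v_2(0)=0\},\qquad\mathcal B(v,\varphi)=F(\varphi)\quad\text{for all }\varphi\in\V_\xi^0 .
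\end{equation}
Let $\xi\neq0$ and $F=\rho f$, where $f$ and $\curl f=f_1'-i\xi f_2$ are in $L^2$ on each half-line. Set $\psi_\pm(z)=\psi(\pm z)$ and $\omega_\pm=\Delta_\xi\psi_\pm$ for $z>0$. Integration by parts shows that \eqref{flat} holds if $\omega_\pm$ solves \eqref{OS} for the fluid $\pm$, with wave number $\pm\xi$ and source $(\curl f)(\pm z)$, and if
\begin{equation}\label{trans}
\psi_+'(0)+\psi_-'(0)=0,\qquad\mu_+\omega_+(0)=\mu_-\omega_-(0).
\end{equation}

\subsection{The unstable eigenvalues}

In view of \eqref{trans}, define
\[
\mathcal D(\xi,\lambda)=\sum_\pm\frac{D_\pm(\pm\xi,\lambda)}{\mu_\pm},\qquad
\mathcal D_0(K,\Lambda)=\sum_\pm\frac{M_0^\pm-w_\pm c_\pm}{\mu_\pm},\qquad
\Pi(K,\Lambda)=\sum_\pm\pm\frac{a_\pm^2c_\pm}{\beta_\pm},
\]
where $M_n^\pm$ and $c_\pm$ are those of the fluid $\pm$, evaluated at $(\pm K,\Lambda)$. By Lemma \ref{limit},
\begin{equation}\label{conv}
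\delta^{-1}\mathcal D(\delta K,\delta^2\Lambda)\to\mathcal D_0(K,\Lambda)\quad\text{locally uniformly in }K\ne0,\ \re\Lambda>0 .
\end{equation}
The quantity $\Pi$ will measure the pressure jump. Set
\[
\vartheta_\pm=\frac{\sqrt{\rho_\mp\mu_\mp}}{\sqrt{\rho_+\mu_+}+\sqrt{\rho_-\mu_-}},\qquad
\zeta_\pm=\vartheta_\pm w_\pm(\beta_\pm/b_\pm)^{1/2}e^{\mp i\pi/4}.
\]

\begin{lem}\label{zeros}
For large $K>0$, the function $\mathcal D_0(K,\cdot)$ has exactly two zeros in $\re\Lambda>0$. They are simple, $\Pi$ does not vanish at them, and
\[
\Lambda_\pm(K)=\mp iK^2b_\pm+\zeta_\pm+o(1)\quad\text{as }K\to\infty .
\]
\end{lem}

\begin{proof}
Let $N=K^{1/3}+|\Lambda|^{1/2}$. By Lemma \ref{lemairy}, $\re M_0^\pm\gtrsim N^{-1}$ and $|M_1^\pm|\ls N^{-2}$. At a zero we must therefore have, for one of the signs,
\[
|\Lambda\pm iK^2b_\pm|\ls K/N\le K^{2/3}.
\]
This forces $N\approx K$, and then $|\Lambda\pm iK^2b_\pm|\le C$. We may take $C>|\zeta_\pm|$.

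Put $\Lambda=-iK^2b_++\zeta$, with $|\zeta|\le C$ and $\re\zeta>0$. Then $Q_\pm=(\Lambda/\beta_\pm)^{1/2}\sim Ke^{-i\pi/4}(b_+/\beta_\pm)^{1/2}$. By Lemma \ref{lemairy}, $M_n^\pm\sim Q_\pm^{-n-1}$, and so $c_-=O(K^{-3})$. Uniformly in $\zeta$,
\[
\mu_+Q_+\zeta\,\mathcal D_0\to\Big(1+\frac{\mu_+}{\mu_-}\Big(\frac{\beta_-}{\beta_+}\Big)^{1/2}\Big)\zeta+w_+\Big(\frac{\beta_+}{b_+}\Big)^{1/2}e^{3i\pi/4}=\frac{\zeta-\zeta_+}{\vartheta_+}.
\]
By Rouch\'e's theorem there is exactly one zero in this half-disc. It is simple and tends to $\zeta_+$. At this zero $|c_+|\approx K^{-1}$, so $\Pi\ne0$. The other sign is treated in the same way.
\end{proof}

Let $\Gamma(K)=\max_\pm\re\Lambda_\pm(K)$ and $\Gamma_\infty=\max_\pm\re\zeta_\pm>0$. We now fix $K_0$ such that Lemma \ref{zeros} applies and $|\Gamma(K)-\Gamma_\infty|<\Gamma_\infty/4$ for all $K\ge K_0$. By \eqref{conv}, $\mathcal D(\alpha,\cdot)$ has simple zeros $\lambda_\pm$ with $\lambda_\pm/\delta^2\to\Lambda_\pm(K_0)$. Let $\lambda_0$ be one of them with the larger real part, and set
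\[
\gamma=\re\lambda_0+1/\tau_*,\qquad\mathcal R=\{(n\alpha,\lambda)\mid n\in\mathbb Z,\ \re\lambda\ge\max(1,|n|)\gamma\}.
\]
Then $\gamma/\delta^2\to\Gamma(K_0)$, and \eqref{range} holds on $\mathcal R$ for $\xi\ne0$.

\subsection{Estimate of the resolvent}

For functions on $\R$, let $\norm\cdot_\Y$ and $\norm\cdot_\HH$ be the sums of the norms of the two reflected halves. For $v=\nabla^\perp\psi$ and for $f$ as above, define
\[
\norm v_\sharp=\norm{\Delta_\xi\psi}_\Y+|\psi(0)|+\delta\norm v,\qquad\norm f_\flat=\norm{\curl f}_\Y+\delta\norm f .
\]
By \eqref{BS} and $\norm\varpi\le P$,
\begin{equation}\label{sharp}
|\psi(z)|\ls e^{\alpha|z|}\norm v_\sharp,\qquad\norm v_\sharp+\norm v_\flat\le P\norm v_1 .
\end{equation}

\begin{prop}\label{propflat}
Let $(\xi,\lambda)\in\mathcal R$, $\xi\ne0$. Then \eqref{flat} has a unique solution for each $F$, and $\norm v_1\le P\norm F_{\V_\xi^*}$. If $F=\rho f$, we write $v=R_0f$, and
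\begin{equation}\label{R0}
\norm{R_0f}_\sharp\ls\frac L{\delta|\xi|}\norm f_\flat .
\end{equation}
\end{prop}

\begin{proof}
Write $|q|=|q_+|\approx|q_-|$. We claim that
\begin{equation}\label{Dlow}
|q||\mathcal D|\gtrsim1/L .
\end{equation}
Since $\re(q_\pm+|\xi|)^{-1}\gtrsim|q|^{-1}$, this follows from \eqref{Dbig} if $\delta|q|$ exceeds a large constant. Otherwise $|q|\approx\delta^{-1}$ and $|\lambda|\ls\delta^2$, so $n=\xi/\alpha$ is bounded and \eqref{conv} applies. By conjugation we may assume $n>0$. If $n\ge2$, the limit has no zero in $\re\Lambda\ge2\Gamma(K_0)$, because $2\Gamma(K_0)>\frac32\Gamma_\infty>\Gamma(nK_0)$. If $n=1$, its zeros are simple, so
\[
\delta^{-1}|\mathcal D|\gtrsim\min\big(1,\delta^{-2}|\lambda-\lambda_+|,\delta^{-2}|\lambda-\lambda_-|\big)\ge1/L .
\]
This proves \eqref{Dlow}.

Given $f$, solve \eqref{OS} on each side by Lemma \ref{slip}, and call $\psi_\pm$ the stream functions. Adding $-\mathcal D^{-1}(\psi_+'(0)+\psi_-'(0))\,\omega^b_\pm/\mu_\pm$ to the vorticities gives \eqref{trans}. By \eqref{BS}, \eqref{Dbig} and \eqref{Dlow}, the resulting vorticity satisfies $\re\lambda\norm\omega_\Y\ls L\norm f_\flat$. The real part of \eqref{flat} with $\varphi=v$ gives
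\begin{equation}\label{L2}
\re\lambda\norm v\ls\norm f+\norm{U_0'v_2}\ls\norm f+|\xi|\norm\omega_\Y,
\end{equation}
and \eqref{R0} follows for this solution.

On $\V_\xi$ one has $2\norm{Sv}^2=\norm{v'}^2+\xi^2\norm v^2$. So $\mathcal B$ is coercive apart from the term with $U_0'$, which is compact, and \eqref{flat} is a Fredholm problem of index zero. We have solved it for a dense set of data, hence it is uniquely solvable.

Finally, fix $C_1$ so large that $\mathcal B+C_1\int\rho v\cdot\bar\varphi$ is coercive. The solution $\tilde v$ for this form satisfies $\norm{\tilde v}_1\le P\norm F_{\V_\xi^*}$, and $v=\tilde v+C_1R_0\tilde v$. By \eqref{sharp} and \eqref{R0}, $\norm v\le P\norm F_{\V^*_\xi}$. Taking $\varphi=v$ again bounds $\norm v_1$.
\end{proof}

Let $v^\circ=\nabla^\perp\psi^\circ\in\V_\alpha^0$ be the field with vorticities $\omega_\pm^b/(\delta\mu_\pm)$ at $(\xi,\lambda)=(\alpha,\lambda_0)$. It solves \eqref{flat} with $F=0$. By \eqref{Dbig}, \eqref{L2} and the energy identity,
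\begin{equation}\label{mode}
\norm{v^\circ}_\sharp\ls1,\qquad\norm{v^\circ}_1\le P,\qquad R_0v^\circ=\frac{v^\circ}{\lambda-\lambda_0}\quad\text{for }(\alpha,\lambda)\in\mathcal R .
\end{equation}

\section{Resolvent estimates for the free interface}\label{s6}

We now consider, for $v\in\V_\xi$ and $h\in\mathbb C$,
\begin{equation}\label{free}
\mathcal B(v,\varphi)+\Sigma_\xi h\bar\varphi_2(0)=F(\varphi)\quad\text{for all }\varphi\in\V_\xi,\qquad\lambda h=v_2(0).
\end{equation}
The norms are adapted to the capillary frequencies:
\[
\norm v_\lambda^2=\norm v_1^2+\Sigma^{-1/2}|\lambda|\norm v^2,\qquad
\norm{(v,h)}_\lambda=\norm v_\lambda+\big(\Sigma^{1/2}\jb\xi^{3/2}+|\lambda|\jb\xi^{1/2}\big)|h| .
\]
The norm dual to $\norm v_\lambda$ is denoted by $\norm F_\lambda^*$.

\begin{prop}\label{propfree}
For $(\xi,\lambda)\in\mathcal R$, problem \eqref{free} has a unique solution, and
\begin{equation}\label{Rfree}
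\norm{(v,h)}_\lambda\le P\norm F_\lambda^* .
\end{equation}
If $F=\rho f$, we write $v=Rf$. Then
\begin{equation}\label{comp}
\norm{Rf-R_0f}_1\le P\Sigma^{-1/80}\norm f\ \text{ if }0<|\xi|\le\nu^{-1},\qquad
\norm{Rf}\ls\frac{\norm f}{\delta|\xi|}\ \text{ if }|\xi|>\nu^{-1}.
\end{equation}
\end{prop}

\begin{proof}
After elimination of $h$, the problem is again Fredholm of index zero, since $\re(\Sigma_\xi/\lambda)>0$ for $\xi\neq0$. So a priori estimates suffice. For $\xi=0$ we have $h=0$ and a heat equation with $\re\lambda\gtrsim\delta^2$, for which \eqref{Rfree} follows by taking $\varphi=v$. Let $\xi\ne0$.

\emph{Step 1: estimates up to $\norm v$.} The real part and the modulus of \eqref{free} with $\varphi=v$ give
\begin{gather}
\re\lambda\norm v^2+\nu\norm v_1^2\ls|F(v)|+\norm v^2,\label{en}\\
|\lambda|\norm v^2\ls|F(v)|+\norm v_1^2+\Sigma\xi^2|h||v_2(0)| .\label{en2}
\end{gather}
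By the trace inequality,
\begin{equation}\label{tr}
|\lambda|\jb\xi^{1/2}|h|=\jb\xi^{1/2}|v_2(0)|\ls\norm v_1 .
\end{equation}
The field $\varphi^\xi=i\xi^{-1}\nabla^\perp\chi(|\xi|z)$ satisfies $\varphi_2^\xi(0)=1$, $\norm{\varphi^\xi}\le P\jb\xi^{-1/2}$ and $\norm{\varphi^\xi}_1\le P\jb\xi^{1/2}$. Using it in \eqref{free} gives
\begin{equation}\label{hest}
\Sigma\jb\xi^{3/2}|h|\le P\Big(\jb\xi^{-1/2}|F(\varphi^\xi)|+\big(1+|\lambda|\jb\xi^{-1}\big)\norm v_1\Big).
\end{equation}
If $|\lambda|\ge\Sigma^{1/2}\jb\xi$, we use \eqref{tr}. Otherwise $\norm{\varphi^\xi}_\lambda\le P\jb\xi^{1/2}$, and we use \eqref{hest}. In both cases
\[
\Sigma^{1/2}\jb\xi^{3/2}|h|\le P(\norm F_\lambda^*+\norm v_1).
\]
So the last term of \eqref{en2} is at most $P\Sigma^{1/2}(\norm F_\lambda^*+\norm v_1)\norm v_1$. With \eqref{en} and \eqref{tr}, this yields
\begin{equation}\label{step1}
\norm{(v,h)}_\lambda\le P(\norm F_\lambda^*+\norm v).
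\end{equation}
The last term can be dropped from \eqref{en}, and hence from \eqref{step1}, if $\re\lambda$ exceeds a fixed constant, or if $C_1\int\rho v\cdot\bar\varphi$ is added to $\mathcal B$. This settles the case $|\xi|>\nu^{-1}$.

\emph{Step 2: comparison with the flat problem.} Let $|\xi|\le\nu^{-1}$, $F=\rho f$ and $\mathcal E=\norm f+\norm v_1$.

Suppose first that $|\lambda|\le\Sigma^{1/4}$. By \eqref{hest}, $|v_2(0)|=|\lambda||h|\le P\Sigma^{-1/2}\mathcal E$. The field $v-v_2(0)\varphi^\xi$ solves \eqref{flat} with right-hand side $\rho f-v_2(0)\mathcal B(\varphi^\xi,\cdot)$, and $\norm{\mathcal B(\varphi^\xi,\cdot)}_{\V_\xi^*}\le P\Sigma^{1/4}$. Proposition \ref{propflat} gives $\norm{v-R_0f}_1\le P\Sigma^{-1/4}\mathcal E$. Hence $\mathcal E\le P\norm f$, and \eqref{comp} holds.

Suppose next that $|\lambda|>\Sigma^{1/4}$. For $0<l<1$, the field $\varphi=\rho^{-1}\nabla^\perp\big((1-\chi(z/l))\psi\big)$ vanishes near $0$. So it belongs to $\V_\xi^0$, and $\norm\varphi_1\le Pl^{-2}\norm v_1$. Moreover,
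\[
\int\rho v\cdot\bar\varphi=\norm v^2+\int\chi(z/l)\bar\psi\,\Delta_\xi\psi,
\]
and the last integral is bounded by $Pl^{1/2}\norm v_1^2$. Using $\varphi$ in \eqref{free} with $l=|\lambda|^{-2/5}$, we get
\[
\norm v^2\le P(l^{1/2}+|\lambda|^{-1}l^{-2})\mathcal E^2\le P\Sigma^{-1/20}\mathcal E^2 .
\]
By \eqref{en}, $\norm v_1^2\le P\norm v\,\mathcal E\le P\Sigma^{-1/40}\mathcal E^2$. Thus $\norm v_1\le P\Sigma^{-1/80}\norm f$. The same argument applies to $R_0f$, and \eqref{comp} follows.

\emph{Step 3: general $F$.} Let $\tilde v$ be the velocity for the problem with $C_1\int\rho v\cdot\bar\varphi$ added to $\mathcal B$. Then $v=\tilde v+C_1R\tilde v$. By Steps 1 and 2 and Proposition \ref{propflat}, $\norm v\le P\norm F_\lambda^*$. Now \eqref{step1} gives \eqref{Rfree}.
\end{proof}

\section{Time-dependent and nonlinear estimates}\label{s7}

Let
\[
\G=\{(n\alpha,\lambda)\mid\re\lambda=j\gamma,\ j\ge1,\ |n|\le j,\ j,n\in\mathbb Z\}\subset\mathcal R,
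\]
with the counting measure in $(j,n)$ and the Lebesgue measure in $\im\lambda$. For a Banach space $\mathsf E$, set $\A(\mathsf E)=L^1(\G;\mathsf E)$. A symbol $\hat f\in\A(\mathsf E)$ defines the bounded continuous function
\begin{equation}\label{eval}
f(\tau,x)=\int_\G e^{\lambda(\tau-\tau_*)+i\xi x}\hat f(\xi,\lambda),\qquad\tau\le\tau_* .
\end{equation}
The set $\G$ is closed under addition. Products of functions correspond to convolutions of symbols, for which the $L^1$ norm is submultiplicative. A coefficient depending on $(\tau,z)$ acts by convolution in $\im\lambda$, with norm at most the total mass of its Fourier transform in $\tau$; we call this mass its multiplier norm. All equations will be solved for symbols, and we omit the hats.

A symbol is called causal if, for each $(j,n)$, its contribution to \eqref{eval} vanishes for $\tau<0$. It is called real if it is conjugated by $(\xi,\lambda)\mapsto(-\xi,\bar\lambda)$. We define the spaces $\X$ and $\X'$ by the norms
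\[
\norm{(v,h)}_\X=\int_\G\norm{(v,h)}_\lambda,\qquad\norm F_{\X'}=\int_\G\norm F_\lambda^* .
\]
We also set $|v|_\sharp=\int_\G\norm v_\sharp$, where $\norm v_\sharp$ is replaced by $\norm v$ if $\xi=0$ or $|\xi|>\nu^{-1}$.

Without changing the equations for $|\tau|\le\tau_*$, we replace $U$ by $U_0+\tilde U$, where $\tilde U=\chi(\tau/\tau_*)(U-U_0)$. Consider the norm
\[
\norm\phi_\infty+\norm{e^{|z|}\phi'}_\infty+\norm{e^{|z|}\phi''}_\HH,
\]
with derivatives taken on each half-line. In this norm $U$ is a $C^2$ function of $\nu\tau\in[-\frac12,\frac12]$, with uniform bounds. Indeed, $U''$ and its derivatives in $\nu\tau$ are bounded by a polynomial times $e^{-z^2/(6\beta)}$, and they vanish at $z=0$ if $\ell=0$. So $\pa_\tau^i\tilde U=O(\nu\tau_*^{1-i})$ for $i\le2$, and
\begin{equation}\label{mult}
\text{the multiplier norm of }\tilde U\text{, with values in this space, is }O(\nu\tau_*)=O(\delta^2L).
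\end{equation}
Likewise $U$, $U'$, $U/z$ and $\pa_\tau U$ have multiplier norms at most $P$ with values in $L^\infty$.

\begin{prop}\label{lin}
There is a linear operator $\mathcal S:\X'\to\X$ of norm at most $P$ such that $(v,h)=\mathcal SF$ solves $\mathcal L(v,h)=F$ and \eqref{kin}. It preserves real and causal symbols. If $F=\rho f$, then
\begin{equation}\label{slow}
|v-Rf|_\sharp\ls\delta L^2|Rf|_\sharp .
\end{equation}
\end{prop}

\begin{proof}
We must solve \eqref{free} with right-hand side $F-\rho Tv$, where $Tv=i\xi\tilde Uv+v_2\tilde U'e_1$. The operator $T$ preserves $\xi$ and $\re\lambda$, and vanishes for $\xi=0$. One computes
\[
\curl Tv=i\xi(\tilde U\Delta_\xi\psi-\tilde U''\psi).
\]
Bounded functions act boundedly on $\Y$. So \eqref{sharp} and \eqref{mult} show that $T$ has norm $O(|\xi|\delta^2L)$ from $\norm\cdot_\sharp$ to $\norm\cdot_\flat$, after integration in $\im\lambda$. For $|\xi|>\nu^{-1}$ the same bound holds in $L^2$. By \eqref{R0} and \eqref{comp},
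\[
|RTv|_\sharp\ls\delta L^2|v|_\sharp=|\log\eps|^{-1}|v|_\sharp .
\]
Let $v^0$ be the velocity given by Proposition \ref{propfree} for $F$, and set $v=\sum_{i\ge0}(-RT)^iv^0$. This gives \eqref{slow} and $|v|_\sharp\le P\norm F_{\X'}$. Since $\norm{\rho Tv}_{\X'}\ls\norm v_{\A(L^2)}\le P|v|_\sharp$, the bound in $\X$ follows from \eqref{Rfree}.

For $|n|\le j$, the solution operator of \eqref{free} is holomorphic and bounded on $\re\lambda\ge j\gamma$. By the Paley--Wiener theorem it preserves causality, and so does $T$. Both preserve reality.
\end{proof}

\begin{lem}\label{nonlin}
We have $\mathcal N(0)=0$. On the ball of radius $\kappa'\le1$ in $\X$, the map $\mathcal N$ takes values in $\X'$ and has Lipschitz constant at most
\[
P\big(r^{1/2}+r^{-C}(\Sigma^{-1/2}+\kappa')\big),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
From the definition of $\norm\cdot_\lambda$, the embedding $H^1\subset L^\infty$ and the trace inequality,
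\begin{align*}
\norm{\mathcal N}_{\X'}&\ls\Sigma^{1/4}\norm{|\lambda|^{1/2}\mathcal F_0}_{\A(L^2)}+\norm{\mathcal F_1}_{\A(L^2)}\\
&\quad+\norm{\mathcal F_2}_{\A(L^1+L^2)}+\Sigma\norm{\jb\xi^{1/2}\mathcal F_3}_{\A(\mathbb C)} .
\end{align*}
The following quantities are linear in $(v,h)$. If $\norm{(v,h)}_\X\le1$, they satisfy
\begin{align}
&\norm{\nabla\eta}_{\A(L^\infty)}+\norm{\nabla^2\eta}_{\A(L^2)}\ls r^{-2}\Sigma^{-1/2},\qquad\norm{\jb\xi^{1/2}h_x}_{\A(\mathbb C)}\le\Sigma^{-1/2},\label{n1}\\
&\norm v_{\A(L^2\cap L^\infty)}+\norm{\nabla v}_{\A(L^2)}+\norm{\eta_\tau}_{\A(L^\infty)}+r\norm{\nabla\eta_\tau}_{\A(L^2)}\ls1,\label{n2}\\
&\norm{|\lambda|^{1/2}\nabla\eta}_{\A(L^\infty)}\ls r^{-1}\Sigma^{-1/4},\qquad\norm{|\lambda|^{1/2}v}_{\A(L^2)}\le\Sigma^{1/4},\label{n3}\\
&\norm{\eta_\tau}_{\A(L^2)}+\norm{z\nabla\eta_\tau}_{\A(L^2)}\ls r^{1/2}.\label{n4}
\end{align}
These bounds are read off from $\eta=\chi(2\jb\xi z/r)h$. For \eqref{n3}, note that $\Sigma^{1/4}|\lambda|^{1/2}\jb\xi$ is the geometric mean of the two weights of $h$. By \eqref{n1}, the power series of $B$ and $E$ converge, $E$ is bounded, and $B$ obeys the bounds of $\nabla\eta$.

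The weights $|\lambda|^{1/2}$ and $\jb\xi^{1/2}$ are subadditive. So on the ball, $\mathcal F_0$ contributes at most a constant times
\[
\Sigma^{1/4}\big(r^{-1}\Sigma^{-1/4}+r^{-2}\Sigma^{-1/2}\Sigma^{1/4}\big)\kappa'^2\ls r^{-2}\kappa'^2,
\]
and the cubic term $\mathcal F_3$ contributes $O(\Sigma^{-1/2}\kappa'^3)$.

In $\mathcal F_1$ and $\mathcal F_2$ we insert $V=Ue_1+v$. All terms except $\rho v\cdot\nabla v$ are supported in $|z|\le r$. The terms containing $B$ or $\nabla^2\eta$ are bounded by $Pr^{-C}\Sigma^{-1/2}\kappa'$, by \eqref{n1} and \eqref{n2}; here $\nabla^2\eta\nabla v$ and $\nabla^2\eta\nabla^2\eta\,V$ are placed in $L^1$. The terms $\rho v\cdot\nabla v$, $E\nabla\eta_\tau v$ and $E\eta_\tau\nabla v$ are $O(r^{-1}\kappa'^2)$. There remain $E(z\nabla\eta_\tau)(U/z)$ and $E\eta_\tau U'$, which are at most $Pr^{1/2}\kappa'$ by \eqref{n4}.

Each term is a convergent sum of multilinear expressions. Estimating differences one factor at a time gives the Lipschitz bound.
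\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s8}

The construction is carried out for both values of $\ell$. Let $r=\nu^{N_1}$, $\kappa=\nu^{N_2}$ and $\epsilon_1=r^{1/2}+r^{-C}\kappa$, with $C$ from Lemma \ref{nonlin}. We choose $N_1$, and then $N_2$, so large that $P\epsilon_1\le\nu$ for each of the finitely many quantities $P$ met in this section and the next. Note that $\Sigma^{-1/80}\le\kappa$ for small $\eps$.

\subsection{Construction of the solution}

Fix a smooth function $\chi_0$ with $\chi_0=0$ for $\tau\le0$ and $\chi_0=1$ for $\tau\ge1$. Set
\[
v_*=\kappa\chi_0(\tau)e^{\lambda_0(\tau-\tau_*)}v^\circ,\qquad f_*=\kappa\chi_0'(\tau)e^{\lambda_0(\tau-\tau_*)}v^\circ .
\]
We regard these as symbols on the line $\xi=\alpha$, $\re\lambda=\gamma$. The symbol of $f_*$ is
\[
\frac\kappa{2\pi}e^{(\lambda-\lambda_0)\tau_*}\Big(\int\chi_0'(\tau)e^{-(\lambda-\lambda_0)\tau}d\tau\Big)v^\circ,
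\]
and that of $v_*$ is obtained on dividing by $\lambda-\lambda_0$. Since $\re(\lambda-\lambda_0)=1/\tau_*$, \eqref{mode} gives
\begin{equation}\label{star}
v_*=R_0f_*,\qquad\norm{f_*}_{\A(L^2)}\le P\kappa,\qquad|v_*|_\sharp\ls\kappa\log\tau_* .
\end{equation}
Let $v^r$ be the mollification of $v^\circ$ at scale $r$, multiplied by $1-\chi(z/r)$. Then $\norm{v^r-v^\circ}\le Pr^{1/2}$ and $\norm{v^r}_{H^N}\le C_NPr^{-N}$. We take the force
\[
f=2\re\Big(\kappa\chi_0'(\tau)e^{\lambda_0(\tau-\tau_*)+i\alpha x}\rho_\pm v^r(y)\Big),\qquad\pm y>0 .
\]
It is smooth and supported in $\{0\le\tau\le1,\ |y|\ge r\}$. In particular $(\nabla\Phi)^tf\circ\Phi=f$. Since $\tau_*\re\lambda_0\approx L$, its $H^N$ norm in the original variables is at most $C_N\eps^{-C(N+1)}e^{-|\log\eps|^2/C}$. This proves \eqref{small}.

By Proposition \ref{lin} and Lemma \ref{nonlin}, the map $Y\mapsto\mathcal S(f+\mathcal N(Y))$ is a contraction on the real causal elements of a ball of radius $P\kappa$ in $\X$. Its fixed point $(v,h)$ solves \eqref{kin}--\eqref{eq} for $\tau\le\tau_*$, vanishes for $\tau\le0$, and satisfies
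\begin{equation}\label{fix}
\norm{(v,h)}_\X\le P\kappa,\qquad\norm{\mathcal N(v,h)}_{\X'}\le P\epsilon_1\kappa .
\end{equation}
By \eqref{n1}, $\Phi$ is a diffeomorphism, so the interface stays in $|y|<r$.

To see that the solution is smooth, insert the weight $(1+\epsilon|\lambda|)^N(1+\epsilon|\xi|)^N$ in all the norms of symbols. It is submultiplicative and commutes with the solution operator of \eqref{free}. As $\epsilon\to0$, the weighted norms of $f$ and of the coefficients tend to the unweighted ones. So for small $\epsilon$, depending on $N$ and $\eps$, the same contraction works in the weighted space. Hence $h$ is smooth, and all derivatives of $v$ in $(\tau,x)$ lie in $H^1$. At each time, $u$ solves a Stokes system in $\Omega_\pm$ with smooth Dirichlet data and source $f-\rho(\pa_\tau u+u\cdot\nabla u)$, plus the force of the shear flow. Elliptic regularity for this system and for its derivatives in $\tau$ gives smoothness up to the interface. The weak formulation then gives the dynamic boundary condition, after a function of time is added to one of the pressures.

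\subsection{Lower bounds}

Let $v^1=\nabla^\perp\psi$ and $h^1$ be the coefficients of $e^{i\alpha x}$ in $v$ and $h$. By \eqref{comp}, \eqref{slow}, \eqref{star}, \eqref{fix} and the bound on $v^r-v^\circ$,
\begin{equation}\label{close}
\sup_{\tau\le\tau_*}\norm{v^1(\tau)-v_*(\tau)}_\sharp\ls\kappa\big(\delta L^2\log\tau_*+P\epsilon_1\big)=o(\kappa).
\end{equation}
This does not yet bound $h^1$ from below, since $v_*$ leaves the interface flat. We use the equation once more.

Let $X=\chi(\alpha z)$ and $\varphi=\nabla^\perp X$, so that $\bar\varphi_2(0)=i\alpha$. Fix $\chi_1\in C_c^\infty(1,2)$ with integral $1$, and set
\[
\Theta(\tau)=\delta^2\chi_1(\delta^2(\tau_*-\tau))e^{-\lambda_0(\tau-\tau_*)} .
\]
It is supported in $[1,\tau_*-1]$, where $f=0$. Since $|\lambda_0|\ls\delta^2$, we have $\int|\Theta|\ls1$ and $\int|\pa_\tau\Theta|\ls\delta^2$. We test the mode $\alpha$ of \eqref{eq} with $\varphi$ and integrate against $\Theta$. Integration by parts in $z$ gives
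\begin{align*}
\int\rho v^1\cdot\bar\varphi&=\int\rho\psi(\alpha^2X-X''),\\
\int\rho(i\alpha Uv^1+v_2^1U'e_1)\cdot\bar\varphi&=i\alpha\int\rho\psi\big(U(\alpha^2X-X'')-2U'X'\big),\\
2\int\mu Sv^1:\overline{S\varphi}&=\int\mu\big((\Delta_\alpha\psi+2\alpha^2\psi)(X''+\alpha^2X)-4\alpha^2\psi X''\big).
\end{align*}
On the support of $X$, both $|\psi|$ and $\int|\Delta_\alpha\psi|$ are $O(\kappa)$. So the time derivative contributes $O(\delta^2\alpha\kappa)$, and the viscous term $O(\nu\alpha^2\kappa)$. On $\G$ we have $|\int\Theta e^{\lambda(\tau-\tau_*)}d\tau|\ls\jb\lambda^{-1}$, so $\mathcal N$ contributes at most $P\epsilon_1\kappa\le\nu\kappa$. All three are $o(\alpha^2\kappa)$.

In the transport term we set $z=\pm Z/\alpha$. By \eqref{close} and Lemma \ref{limit}, the function $\kappa^{-1}e^{-\lambda_0(\tau-\tau_*)}\psi$ is bounded and equals $c_\pm a_\pm\mu_\pm^{-1}e^{-Z}+o(1)$. Also $U\to\pm a_\pm$, the term $U'X'$ is negligible, and $\int_0^\infty e^{-Z}(\chi-\chi'')dZ=1$. We obtain
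\[
i\alpha\Sigma_\alpha\int\Theta h^1d\tau=-i\alpha^2\kappa\,(\Pi+o(1)),
\]
where $\Pi$ is evaluated at $K_0$ and at the zero $\Lambda_\pm(K_0)$ corresponding to $\lambda_0$. By Lemma \ref{zeros}, $\Pi\ne0$. In particular one of $c_\pm$ is nonzero, so \eqref{close} and Lemma \ref{limit} also bound $v_2^1=-i\alpha\psi$ from below. Thus
\begin{equation}\label{low}
\sup_{\tau\le\tau_*-1}|h^1(\tau)|\gtrsim\frac\kappa{\Sigma\alpha},\qquad\norm{v_2^1(\tau_*-1)}_{L^2(1<|z|<2)}\gtrsim\alpha\kappa .
\end{equation}
Recall that $u_2=v_2$ for $|z|\ge r$. In the original variables, \eqref{low} gives for $s\ge2$ and $n\geq1$
\begin{equation}\label{orig}
\sup_{t\le T^\eps}|h^\eps|_s\gtrsim\alpha\kappa\,t_0^{2\ell}k^{s-2},\qquad
\sup_{t\le T^\eps}\norm{\pa_x^nu^\eps}_{L^2(\Omega_+\cup\Omega_-)}\gtrsim\alpha\kappa\,t_0^\ell d^{1/2}k^n,
\end{equation}
where $T^\eps=t_0(1+\nu(\tau_*-1))\le2t_0$.

For $\ell=0$ we have $t_0=\eps|\log\eps|^{40}$, $d=\eps|\log\eps|^{20}$ and $k\approx\eps^{-1}|\log\eps|^{-25}$, while $\alpha\kappa$ is comparable to a fixed power of $|\log\eps|^{-1}$. For $t\le t_0$ the solution is the shear flow, so it has the required initial data. This proves Theorem \ref{main1}.\hfill$\Box$

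\section{Proof of Theorem \ref{main2}}\label{s9}

Let $\ell=5$, and let $f^\eps$ be the force of Section \ref{s8} in the original variables. We shall add up such forces. For this we need the construction to tolerate a very small additional force at earlier times.

\begin{lem}\label{stab}
For each small $\eps$ there is $\iota_\eps>0$ with the following property. Let $f_1$ be $2\pi/k$-periodic in $x$, supported in $\{0\le t\le t_0\}$, and satisfy $\norm{f_1}_{H^8}\le\iota_\eps$. Then \eqref{NS} with zero data and force $f_0t^4e_1+f^\eps+f_1$ has a strong solution on $[0,T^\eps]$ which satisfies \eqref{orig}.
\end{lem}

\begin{proof}
We work in the rescaled variables, where $t=0$ corresponds to $\tau=-1/\nu$. Causality now refers to this time. In place of the modification made in Section \ref{s7}, we extend $U$ by zero for $\tau<-1/\nu$ and multiply it by $\chi(\nu\tau)$. Since $\ell=5$, both $U$ and $U'$ have four bounded derivatives in $\tau$. So $U$, $U'$, $U/z$ and $\pa_\tau U$ have multiplier norms at most $P$, even with the weight $\jb\lambda$. All norms below carry the weight $(1+\epsilon|\lambda|)(1+\epsilon|\xi|)^2$, with $\epsilon$ so small that \eqref{fix} holds.

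Replace $\G$ by $\G'=\{(\xi,\lambda)\mid\xi\in\alpha\mathbb Z,\ \re\lambda=j\gamma',\ j\ge1\}$ with $\gamma'$ large. Consider \eqref{free} with $U_0=0$. Step 1 of the proof of Proposition \ref{propfree} gives \eqref{Rfree}, and then \eqref{en} gives $\norm v\le P\gamma'^{-1/2}\norm F_\lambda^*$. The operator $v\mapsto\rho(U\pa_xv+v_2U'e_1)$ has norm at most $P$ from $\A(L^2)$ to $\X'$. We fix $\gamma'$ so large that the Neumann series converges. This gives a causal solution operator $\mathcal S'$ for $\mathcal L$, of norm at most $P$.

Let $(v,h)$ be the solution of Section \ref{s8}, and let $\bar Y=\chi_2(\tau)(v,h)$. Here $\chi_2\in C_c^\infty(-1,\tau_*-\frac12)$ equals $1$ on $[0,\tau_*-1]$ and has bounded derivatives. The functions $\chi_2e^{j\gamma(\tau-\tau_*)}$ are bounded by $P$ in $H^2(\R)$, uniformly in $j$. So $\bar Y$ has a symbol on $\alpha\mathbb Z\times i\R$ of $\X$ norm at most $P\kappa$. We solve on $\G'$
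\begin{equation}\label{second}
Y=\mathcal S'\big(\mathcal N(\bar Y+Y)-\mathcal N(\bar Y)+(\nabla\Phi)^tf_1\circ\Phi\big),
\end{equation}
where $\Phi$ is associated with $\bar Y+Y$. The function $f_1\circ\Phi$ is computed through \eqref{eval}. It is supported in $-1/\nu\le\tau\le0$, and is represented by its symbol on $\re\lambda=\gamma'$.

The proof of Lemma \ref{nonlin} applies on the semigroup $\G'\cup(\alpha\mathbb Z\times i\R)$. So on the ball $\norm Y_\X\le\kappa$, the terms with $\mathcal N$ in \eqref{second} define a map with Lipschitz constant $P\epsilon_1\le\nu$, which vanishes at $Y=0$.

For the last term we allow constants $C_\eps$ depending on $\eps$. On the ball, $\jb\lambda^2\jb\xi^{5/2}$ times the symbol of the height is integrable. Hence $\pa_\tau^i\pa_x^n\eta$ is bounded for $i,n\le2$, and is bounded with values in $L^2_z$ for $i\le2$, $n=3$. Recall that $H^8\subset C^6$ and that $\eta$ is supported in $|z|\le r$. By the chain rule, the derivatives $\pa_\tau^i\pa_x^n(f_1\circ\Phi)$ with $i\le2$, $n\le3$ are bounded in $L^2$ and Lipschitz in $Y$, with constants $C_\eps\norm{f_1}_{H^8}$. By the Cauchy--Schwarz inequality, the same is true of $f_1\circ\Phi$ in the weighted space $\A(L^2)$, and then of $(\nabla\Phi)^tf_1\circ\Phi$ in $\X'$.

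For small $\iota_\eps$, equation \eqref{second} therefore has a real causal solution with $\norm Y_\X\le C_\eps\iota_\eps$. Then $\bar Y+Y$ solves the problem for $\tau\le\tau_*-1$, and it satisfies \eqref{low} after a further reduction of $\iota_\eps$. The weight gives the regularity required of $h$, and shows that $\pa_\tau v$ and $\pa_x^2v$ are bounded in $H^1$. The $H^2$ estimate for the Stokes system in $\Omega_\pm$ then shows that the solution is strong.
\end{proof}

The function $K_0\delta/d$ is continuous in $\eps$ and tends to infinity. So there are arbitrarily small $\eps$ for which $k$ is a power of $2$. Given $N_0\ge8$ and $\iota_0>0$, we use \eqref{small} to choose such values $\eps_j\to0$ inductively, with $k(\eps_j)$ increasing, $t_0(\eps_1)\le\frac12$, $t_0(\eps_{j+1})\le t_0(\eps_j)/4$ and
\[
\norm{f^{\eps_j}}_{H^{N_0+j}}\le2^{-j}\min\{\iota_0,\iota_{\eps_1},\dots,\iota_{\eps_{j-1}}\}.
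\]
Then $\tilde f=\sum_jf^{\eps_j}$ belongs to every $H^N$, and $\norm{\tilde f}_{H^{N_0}}\le\iota_0$.

Fix $j$ and let $T_j=T^{\eps_j}$. The forces $f^{\eps_i}$ with $i<j$ vanish on $[0,T_j]$. The sum $f_1=\sum_{i>j}f^{\eps_i}$ satisfies the assumptions of Lemma \ref{stab} for $\eps=\eps_j$. Hence \eqref{orig} holds along the sequence. Up to powers of $|\log\eps|$, we have $t_0=\eps^{1/11}$ and $d=k^{-1}=\eps^{6/11}$. So the two lower bounds in \eqref{orig}, with $n=2$, are $\eps^{(22-6s)/11}$ and $\eps^{-4/11}$ up to such powers. Both tend to infinity when $s>11/3$. This proves Theorem \ref{main2}.\hfill$\Box$

\appendix

\section{Airy functions}\label{app}

Let $\mathrm{Ai}_1(x)=\int_x^{+\infty}\mathrm{Ai}$ and $\mathrm{Ai}_2(x)=\int_x^{+\infty}\mathrm{Ai}_1$. We use two known facts.

First, the zeros of $\mathrm{Ai}$ are negative, and $\mathrm{Ai}_n(x)/\mathrm{Ai}(x)\sim x^{-n/2}$ as $|x|\to\infty$, uniformly in $|\arg x|\le5\pi/6$. This follows from the classical expansion of $\mathrm{Ai}$; see \cite{Ol}.

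Second, the function $A_0(z)=\mathrm{Ai}_1(e^{i\pi/6}z)$ has no zeros in $\im z\le0$, and
\begin{equation}\label{Rom}
\sup_{\im z\le0}\re\frac{A_0'(z)}{A_0(z)}<0 .
\end{equation}
This is due to Romanov \cite{Ro}; see also \cite[Lemma 8.1]{CLWZ}.

\begin{lem}\label{lemairy}
Let $K\ne0$, $\re\Lambda\ge0$, $N=|K|^{1/3}+|\Lambda|^{1/2}$ and $Q=(\Lambda/\beta)^{1/2}$. The moments of the solution of \eqref{airy} satisfy $\re M_0\gtrsim N^{-1}$ and $|M_1|\ls N^{-2}$. Moreover, $QM_0\to1$ and $Q^2M_1\to1$ as $|\Lambda||K|^{-2/3}\to\infty$.
\end{lem}

\begin{proof}
By conjugation and scaling we may assume $K=w=\beta=1$. Put $z=-i\Lambda$ and $x=e^{i\pi/6}z$. Then $\im z\le0$, $-5\pi/6\le\arg x\le\pi/6$ and $\Upsilon(Z)=\mathrm{Ai}(x+e^{i\pi/6}Z)/\mathrm{Ai}(x)$. Thus
\[
M_0=e^{-i\pi/6}\frac{\mathrm{Ai}_1(x)}{\mathrm{Ai}(x)}=-\frac{A_0(z)}{A_0'(z)},\qquad M_1=e^{-i\pi/3}\frac{\mathrm{Ai}_2(x)}{\mathrm{Ai}(x)} .
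\]
This gives the limits. Since $|\arg Q|\le\pi/4$, it also gives the bounds for large $|\Lambda|$. For bounded $\Lambda$ they follow from continuity and \eqref{Rom}.
\end{proof}

\end{document}
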